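\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\spum}{\operatorname{spum}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rs}{\mathbin{\hat{+}}}

\title{Exponential Upper and Lower Bounds on the Labels of Sum Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A graph is a sum graph if its vertices can be given distinct positive integer
labels so that two vertices are adjacent exactly when their labels add up to a
label. It has been known since 2001 that labels of size $4^n$ suffice on $n$
vertices. We show that the worst-case size is $2^{\Theta(n)}$. First, labels
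below $\varphi^{n+1}$ always suffice, where $\varphi$ is the golden ratio. This
follows from a new solution bound for sparse homogeneous systems of equations
and disequations, which improves on Hadamard's inequality by an exponential
factor and is sharp up to a constant. Second, we construct sum graphs in which
every label of every labelling is exponentially large. This answers in the
negative the question of Miller, Ryan, and Smyth whether every sum graph has a
labelling that uses the number $1$. The same technique disproves the conjectured
inequality $\sigma(G\cup H)\le\sigma(G)+\sigma(H)-1$ for the sum number of a
disjoint union.
\end{abstract}

\section{Introduction}

A \emph{sum graph}~\cite{Har90} is a graph whose vertices can be labelled with
distinct positive integers so that two vertices are adjacent if and only if the
sum of their labels is again a label. If labels may be arbitrary integers, one
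speaks of an \emph{integral sum graph}~\cite{Har94}. Every graph $G$ without
isolated vertices becomes a sum graph once enough isolated vertices are added.
The least number needed is the \emph{sum number} $\sigma(G)$. The least possible
difference between the largest and smallest label, when exactly $\sigma(G)$
vertices are added, is called $\spum(G)$.

A sum graph is determined by its list of labels, so it is natural to ask how
large the labels have to be. Kratochv\'{\i}l, Miller, and Nguyen~\cite{KMN01}
proved that every sum graph on $n$ vertices has a labelling bounded by $4^n$.
Fernau and Gajjar~\cite{FG23} record $O(4^n)$ as the best known bound when the
number of added vertices is minimum. To our knowledge, no superpolynomial lower
bound was known.

Even the \emph{smallest} label was not understood. Miller, Ryan, and
Smyth~\cite{MRS98,MRS03} asked whether every sum graph has a \emph{minimal}
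labelling, meaning one that uses the number $1$. They showed that
\begin{equation}\label{eq:union}
\sigma(G\cup H)\le\sigma(G)+\sigma(H)-1
\end{equation}
holds for a disjoint union if one of the two graphs has an optimal labelling
that is minimal. Inequality~\eqref{eq:union} has been conjectured to hold for
all graphs; the conjecture is attributed to~\cite{KMN01}.

It is easy to write down exponentially growing label sets, such as the Fibonacci
numbers, but these prove no lower bound. The graph records only which pairs have
a label as their sum, and not which label that is. Another labelling may
therefore satisfy entirely different equations. A lower bound has to force the
equations through the graph alone.

Our contributions are the following, where $\varphi=(1+\sqrt5)/2$.
\begin{itemize}
\item Every sum graph, and every integral sum graph, on $n$ vertices has a
labelling bounded by $\varphi^{n+1}$ (Theorem~\ref{thm:upper}). Every $n$-vertex
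graph without isolated vertices has spum $O(1.932^n)$ (Theorem~\ref{thm:spum}).
\item There is a constant $\gamma>0$ such that, for all large $n$, some
$n$-vertex sum graph has the following property: in every labelling, even with
negative labels allowed, every label has absolute value at least $2^{\gamma n}$
(Theorem~\ref{thm:lower}). In particular, minimal labellings need not exist.
\item There are connected graphs with $\sigma(G)=\sigma(H)=1$ and
$\sigma(G\cup H)=2$, so~\eqref{eq:union} is false (Theorem~\ref{thm:union}).
\end{itemize}

\noindent{\bf Related Work.}
Earlier results fall into three groups.
\begin{itemize}
\item The first concerns label size. Polynomial labels suffice if one may add as
many isolated vertices as there are edges~\cite{FG23}, and a range of $O(n^2)$
suffices if their number is unrestricted~\cite{Li22}. Our lower bound shows that
this freedom is essential. For integral sum graphs, the least possible maximum
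absolute value of a label was introduced as the \emph{radius} in~\cite{MP02},
and has been studied for particular families~\cite{MR23}.
\item The second concerns minimal labellings. Kone\v{c}n\'y et al.~\cite{KKN17}
gave a negative answer for two relaxations, in which loops or repeated labels
are allowed, and left the original question open. They use label sets that are
nearly intervals in order to restrict all other labellings. We adopt this idea,
with a different analysis.
\item The third concerns small solutions of linear systems. It is standard to fix
the truth values of all linear constraints at one solution and then bound the
minors of the resulting sparse matrix. Seshia and Bryant~\cite{SB05} do so for
quantifier-free Presburger formulas, and Konyagin and Lev~\cite{KL00} use
determinant bounds for the analogous problem on Freiman isomorphisms. Freitas,
Friedland, and Porta~\cite{FFP12} estimate such minors through Gram matrices.
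For avoiding hyperplanes we use, in Theorem~\ref{thm:avoid}, the usual counting
argument; see~\cite{Fuk06,MMM26}. With Hadamard's inequality, these methods give
the bases $\sqrt3$ for sum graphs and $2$ for the spum. We go below both by
using the connectivity of a Gram matrix. The resulting estimate is a matrix
analogue of the inequality of Gon\c{c}alves~\cite{Gon50} for the Mahler measure.
\end{itemize}

\noindent{\bf Outline of the paper.}
Section~\ref{sec:back} fixes notation and states the one result from additive
number theory that we need. Section~\ref{sec:upper} proves the upper bounds.
Section~\ref{sec:lower} gives the lower bound and the counterexample
to~\eqref{eq:union}. Section~\ref{sec:concl} lists what remains open.

\section{Background}\label{sec:back}

\subsection{Preliminaries}

We write $[m]=\{1,\dots,m\}$. For a finite set $S$ of rationals, $G(S)$ is the
graph on $S$ in which distinct $u,v$ are adjacent if and only if $u+v\in S$.
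Multiplying $S$ by a non-zero rational gives an isomorphic graph.

\begin{definition}
A \emph{labelling} of a graph with vertex set $V$ is an injection $f:V\to\Z$
that is an isomorphism onto $G(f(V))$. It is \emph{positive} if all its values
are positive.
\end{definition}

Thus sum graphs are the graphs with a positive labelling, and integral sum
graphs are those with a labelling. In a positive labelling, the vertex with the
largest label is isolated. Appending a label that exceeds twice the largest one
adds an isolated vertex and changes nothing else. We call a number
\emph{half-odd} if it lies in $\frac12+\Z$.

\subsection{Previous Results}

Let $A\rs A$ denote the set of sums of two distinct elements of $A$.

\begin{theorem}[Lev~\cite{Lev00}]\label{thm:lev}
Let $A_0\subseteq[0,l]$ be a set of $h\ge3$ integers with $0,l\in A_0$ and
$\gcd A_0=1$. Then $|A_0\rs A_0|\ge l+h-2$ if $l\le 2h-5$, and
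$|A_0\rs A_0|\ge(\varphi+1)h-6$ if $l\ge 2h-4$.
\end{theorem}

Any set $A$ of $h\ge 3$ rationals can be written as $\alpha+dA_0$ with $d>0$ and
$A_0$ as above. We call $d$ its \emph{step}, and $e=l+1-h$ its number of
\emph{holes}.

\begin{corollary}\label{cor:lev}
If $|A\rs A|\le 2.6h-6$, then $e\le|A\rs A|-2h+3$, and $A\rs A$ contains an
arithmetic progression of difference $d$ with $2h-2e-3$ terms.
\end{corollary}

\begin{proof}
The second case of Theorem~\ref{thm:lev} is excluded, and the first gives the
bound on $e$. An integer $t$ with $2e+1\le t\le l$ is the sum of
$\lceil t/2\rceil>e$ disjoint pairs of distinct integers in $[0,l]$. One of
these pairs avoids the holes. By symmetry, $A_0\rs A_0$ contains all integers in
$[2e+1,\,2l-2e-1]$, and there are $2h-2e-3$ of them.
\end{proof}

\section{Upper Bounds}\label{sec:upper}

\subsection{Bounds for the Determinant of a Connected Matrix}

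Call a symmetric matrix $H$ \emph{connected} if the graph joining $i\ne j$
whenever $H_{ij}\ne0$ is connected. We write $|\cdot|$ for the Euclidean norm
and $e_1,e_2,\dots$ for the standard basis vectors.

\begin{lemma}\label{lem:det}
Let $H$ be a connected, positive semidefinite $s\times s$ matrix whose
off-diagonal entries are integers. For $0\le\rho\le\frac12$,
\[
(1-\rho^2)^{s-1}\det H\le\Bigl(\frac{\tr H-2\rho(s-1)}{s}\Bigr)^{s}.
\]
\end{lemma}

\begin{proof}
Order the indices so that each $j\ge2$ has $H_{ij}\ne0$ for some $i<j$. We
construct unit vectors $b_j\in\operatorname{span}(e_1,\dots,e_j)$ such that every
non-trivial integer combination of $b_1,\dots,b_j$ has length at least $1$.

Put $b_1=e_1$. For $j\ge2$, the vector $g_j=\sum_{i<j}H_{ij}b_i$ has
$|g_j|\ge1$. Define
\[
b_j=-\rho\,\frac{g_j}{|g_j|}+\sqrt{1-\rho^2}\;e_j .
\]
Let $y$ be an integer combination of $b_1,\dots,b_{j-1}$, and let $\kappa\in\Z$.
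Since $|\langle y,b_j\rangle|\le|y|/2$, we have
\[
|y+\kappa b_j|^2\ge|y|^2+\kappa^2-|\kappa||y|\ge|\kappa||y|.
\]
This is at least $1$ if $y$ and $\kappa$ are both non-zero. The case where only
one of them is non-zero is immediate, so the construction continues.

The matrix $B$ with columns $b_1,\dots,b_s$ is triangular, and
$(\det B)^2=(1-\rho^2)^{s-1}$. The matrix $BHB^T$ is positive semidefinite, with
trace
\[
\sum_{i,j}H_{ij}\langle b_i,b_j\rangle
=\tr H+2\sum_{j\ge2}\langle g_j,b_j\rangle
\le\tr H-2\rho(s-1).
\]
Apply the inequality of arithmetic and geometric means to its eigenvalues.
\end{proof}

\subsection{Bounds for Sparse Homogeneous Systems}

Fix $t\ge3$, and let $\mathcal A$ be the set of non-zero $a\in\Z^n$ with
$|a|^2\le t$. Define $\theta=\theta_t>1$ by $\theta^2+\theta^{-2}=t$. Then
$\theta<\sqrt t$, and
\[
\theta_3=\varphi,\qquad\theta_4=\sqrt{2+\sqrt3}<1.932 .
\]
A \emph{flat} is an intersection of hyperplanes $a^\perp$ with $a\in\mathcal A$.
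For $\xi\in\R^n$, let $Z(\xi)=\{a\in\mathcal A:a\cdot\xi=0\}$. We begin with
flats of dimension one.

\begin{lemma}\label{lem:line}
Let $y$ be a primitive integer vector that spans a flat and has $s$ non-zero
coordinates. Then $\|y\|_\infty\le\theta^{s-1}$.
\end{lemma}

\begin{proof}
We may assume $s\ge2$. Discard the zero coordinates from $y$ and from the
vectors of $Z(y)$. Among the restricted vectors, choose the rows of an
$(s-1)\times s$ matrix $A$ with kernel $\R y$. Let $D_j$ be the minor obtained by
deleting column $j$. By Cramer's rule, the signed minors form a non-zero integer
multiple of $y$. Hence $|y_j|\le|D_j|$.

The Gram matrix $A^TA$ of the columns is connected. Otherwise it would be block
diagonal, and the restriction of $y$ to one block would be a second, independent
vector in $\ker A^TA=\ker A$.

Put $\rho=\theta^{-2}\le\frac12$ and $\lambda=t-2\rho=(1-\rho^2)/\rho$. The
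matrix $H=A^TA+\lambda e_je_j^T$ has $\tr H\le t(s-1)+\lambda$. Since $A^TA$ is
singular, $\det H=\lambda D_j^2$. Lemma~\ref{lem:det} gives
$(1-\rho^2)^{s-1}\lambda D_j^2\le\lambda^s$, that is, $D_j^2\le\rho^{-(s-1)}$.
\end{proof}

We now treat flats of any dimension, and preserve disequations as well as
equations.

\begin{theorem}\label{thm:sparse}
Let $\xi\in\R^n$ have $s$ non-zero coordinates. There is an $x\in\Z^n$ with the
same coordinate signs as $\xi$ such that $Z(x)=Z(\xi)$ and
$\|x\|_\infty\le1+\theta+\dots+\theta^{s-1}$.
\end{theorem}

\begin{proof}
The set $\mathcal A$ is invariant under changing signs of coordinates, so we may
assume $\xi\ge0$. We use induction on $s$, taking $x=0$ when $s=0$.

Let $\Lambda=Z(\xi)^\perp$. Its vectors vanish wherever $\xi$ does. Hence the
pointed cone $\Lambda\cap\R^n_{\ge0}$ contains $\xi$ in its relative interior and
spans $\Lambda$. Choose a facet of this cone. The facet spans
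$\Lambda'=\Lambda\cap e_j^\perp$ for some $j$ with $\xi_j>0$. A generic point
$\xi'$ of the facet has fewer than $s$ non-zero coordinates, and $Z(\xi')$
consists of the $a\in\mathcal A$ that vanish on $\Lambda'$. By induction there is
an integer vector $x'\ge0$ with $Z(x')=Z(\xi')$ and
$\|x'\|_\infty\le\sum_{i<s-1}\theta^i$. As $\Lambda'$ is a flat, $x'\in\Lambda'$.

Consider the polyhedral cone
\[
\mathcal D=\{y\in\Lambda:\ y_j\ge0,\ \ (a\cdot x')(a\cdot y)\ge0
\text{ for all }a\in\mathcal A\}.
\]
Every $y\in\mathcal D$ is non-negative. Indeed, if $x'_i>0$, take $a=e_i$. If
$x'_i=0$, then $e_i$ vanishes on $\Lambda'$, so $y_i=(\xi_i/\xi_j)y_j$ on
$\Lambda$. Thus $\mathcal D$ is pointed. It contains $x'+\varepsilon\xi$ for small
$\varepsilon>0$, so it has an extreme ray with $y_j>0$. This ray spans a flat.
By Lemma~\ref{lem:line}, its primitive integer generator $y$ satisfies
$\|y\|_\infty\le\theta^{s-1}$.

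Put $x=x'+y$. Then $x\ge0$ has the required size, and $x\in\Lambda$ gives
$Z(\xi)\subseteq Z(x)$. Let $a\in\mathcal A\setminus Z(\xi)$. If $a\cdot x'\ne0$,
then $a\cdot y$ does not have the opposite sign, so $a\cdot x\ne0$. If
$a\cdot x'=0$, then the kernel of $a$ in $\Lambda$ is exactly $\Lambda'$, so
$a\cdot x=a\cdot y\ne0$. Hence $Z(x)=Z(\xi)$. In particular, $x$ and $\xi$ have
the same zero coordinates.
\end{proof}

\begin{remark}
Theorem~\ref{thm:sparse} is sharp up to a constant factor whenever $t=a^2+2$ for
a positive integer $a$. In that case $\theta=(a+\sqrt{a^2+4})/2$. Every non-zero
integer solution of $x_1=x_2$ and $x_{i+1}=ax_i+x_{i-1}$ ($2\le i<n$) has
$|x_n|=\Omega(\theta^n)$.
\end{remark}

Disequations with larger coefficients cost only a factor proportional to their
number.

\begin{theorem}\label{thm:avoid}
Let $\xi\in\R^n$ be positive, and let $M$ linear forms be non-zero at $\xi$.
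There is a positive $x\in\Z^n$ with $Z(x)\supseteq Z(\xi)$ and
$\|x\|_\infty\le(M+1)\theta^n$ at which all $M$ forms are non-zero.
\end{theorem}

\begin{proof}
Let $\Lambda=Z(\xi)^\perp$ have dimension $\delta$. Choose linearly independent
primitive generators $y_1,\dots,y_\delta$ of extreme rays of
$\Lambda\cap\R^n_{\ge0}$. Each spans a flat and has at least $\delta-1$ zero
coordinates, so $\|y_i\|_\infty\le\theta^{n-\delta}$. Since the $y_i$ span
$\Lambda\ni\xi$, every combination $x=\sum\kappa_iy_i$ with positive coefficients
is a positive vector.

The product of the $M$ forms at $x$ is a non-zero polynomial of degree $M$ in the
$\kappa_i$. It therefore does not vanish on all of $[M+1]^\delta$. Finally,
$\delta\le\theta^\delta$ because $\theta\ge\varphi$.
\end{proof}

\subsection{Bounds for Labellings}

\begin{theorem}\label{thm:upper}
Every sum graph on $n$ vertices has a positive labelling with labels less than
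$\varphi^{n+1}$. Every integral sum graph on $n$ vertices has a labelling with
labels of absolute value less than $\varphi^{n+1}$.
\end{theorem}

\begin{proof}
Let $\xi$ be the vector of labels in a labelling. Distinctness of the labels and
adjacency are determined by which of the forms $x_i-x_j$ and $x_i+x_j-x_k$, with
$i\ne j$, vanish. These forms have squared norm at most $3$. Apply
Theorem~\ref{thm:sparse} with $t=3$, and note that
$\sum_{i<n}\varphi^i<\varphi^{n+1}$.
\end{proof}

The base $\varphi$ cannot be lowered by any method that keeps the equations of a
given labelling. For the set $\{1,2,3,4,5,9,14,23,\dots\}$, the equations
$x_i+x_j=x_k$ with $i\ne j$ determine the labels up to a common factor.

For the spum, $n$ does not count the added vertices, and there may be
quadratically many of them.

\begin{theorem}\label{thm:spum}
If $G$ has $n$ vertices, none isolated, then
$\spum(G)\le2n^6\theta_4^{\,n}=O(1.932^n)$.
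\end{theorem}

\begin{proof}
Take a positive labelling of $G$ with $\sigma(G)$ added vertices, and let
$\xi\in\Z^n$ list the labels of $G$. Each added label equals $\xi_i+\xi_j$ for
some edge $ij$, since otherwise it could be deleted. So there are at most $n^2$
vertices in all.

Give each added vertex $u$ such a form $\lambda_u=x_i+x_j$, and give each vertex
$i$ of $G$ the form $\lambda_i=x_i$. Consider all forms $\lambda_u-\lambda_v$ and
$\lambda_u+\lambda_v-\lambda_w$ with $u\ne v$. There are fewer than $n^6$. One of
them can vanish at $\xi$ only if it is of the second kind and $uv$ is an edge of
$G$. In that case it has at most four non-zero coefficients, all equal to
$\pm1$.

Theorem~\ref{thm:avoid} with $t=4$ gives a positive $x$ with
$\|x\|_\infty\le n^6\theta_4^{\,n}$ at which exactly the same forms vanish. The
numbers $\lambda_u(x)$ are the required labels.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

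Our graphs arise from a long interval of integers together with a few
non-integers. We first show that the interval can be recovered, in part, from
any labelling. Adjacency to its vertices then lets us prescribe differences
between the remaining labels.

\subsection{Labellings of a Frame}

In this section all implied constants are absolute. We fix an integer $C$ so
large that every $O(\ell)$ term below has absolute value less than $L/100$
whenever $L\ge C\ell$. The implied constants do not depend on $C$.

\begin{definition}
Let $\ell,L,m$ be positive integers with $L\ge C\ell$ and $16L\le m\le17L$. A
\emph{frame} is a graph on a vertex set $[m]\cup X$, with $|X|\le\ell$, such
that:
\begin{enumerate}[(1)]
\item distinct \emph{base vertices} $i,j\in[m]$ are adjacent if and only if
$i+j\le m$;
\item each $x\in X$ is adjacent to at most $\ell$ base vertices, called its
\emph{tags}.
\end{enumerate}
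\end{definition}

\begin{lemma}\label{lem:frame}
Let $f$ be a labelling of a frame. There are integers $d\ne0$ and $c=O(\ell)$,
with $d>0$ if $f$ is positive, such that the rescaled labels $g=f/d$ and their
set $T$ have the following properties.
\begin{enumerate}[(a)]
\item $g(i)=i+c$ for $L/2\le i\le7L$.
\item No vertex of $X$ has an integer label of absolute value at most $m-L/4$.
\item $T$ contains an interval of integers $I=[p,q]$ with $1\le p=O(\ell)$ and
$q=m+O(\ell)$, and contains no integer in $(q,q+L]$.
\item $T$ contains at least $m+c$ integers that are at most $q$, and $0\notin T$.
\item If $f$ is positive and $c=0$, then $p=1$ and $q\ge m$.
\item Suppose $s,s+\beta\in T$, where $\beta\in[L,6L]$ is an integer. Then either
$s$ is the label of a vertex of $X$ with tag $\beta-c$, or $s$ is an integer
with $-O(\ell)\le s\le m-\beta+O(\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}
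\emph{Step 1: a long interval.}
Let $h=\lfloor m/2\rfloor$ and $A=f([h])$. Since $[h]$ is a clique, $A\rs A$
consists of labels, so it has at most $2h+1+\ell$ elements. Write
$A=\alpha+dA_0$ with step $d$. By Corollary~\ref{cor:lev}, the labels include a
progression of difference $d$ with $m-O(\ell)$ terms, all congruent to $2\alpha$
modulo $d$. Only $O(\ell)$ labels lie outside this progression, so it meets $A$.
Hence $d\mid\alpha$.

Thus $T$ contains $m-O(\ell)$ consecutive integers. Extend them to a maximal
interval of integers $I=[p,q]\subseteq T$. No vertex is adjacent to all others,
so $0\notin T$. Replacing $d$ by $-d$ if necessary, we have $p\ge1$.

\emph{Step 2: approximate labels.}
Base vertex $i$ has degree $m-i+O(\ell)$, and vertices of $X$ have degree
$O(\ell)$. On the other hand, $|I|=m+O(\ell)$ and $|T\setminus I|=O(\ell)$. So
the vertex with label $t$ has degree
\begin{equation}\label{eq:deg}
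\max(0,\,m-|t|)+O(\ell)\ \text{ if }t\in\Z,\qquad O(\ell)\ \text{ otherwise.}
\end{equation}
Comparing the two descriptions gives two facts. Every base vertex $i\le m-L/4$
has an integer label with $|g(i)|=i+O(\ell)$. Every integer label $t$ with
$|t|\le m-L/4$ belongs to a base vertex $|t|+O(\ell)$. The latter proves (b).
Some base vertex $i=O(\ell)$ has its label in $I$, so $p=O(\ell)$ and
$q=m+O(\ell)$.

Suppose $i\le m-L/4$ and $g(i)<0$. Adding $g(i)$ to any of $q-\ell,\dots,q$ gives
an element of $I$, so $i$ is adjacent to the vertices with these $\ell+1$ labels.
One of them is a base vertex $j$. By~\eqref{eq:deg} its degree is $O(\ell)$, so
$j=m-O(\ell)$ and $i\le m-j=O(\ell)$. Whatever the sign of $g(i)$, we conclude
that
\begin{equation}\label{eq:approx}
g(i)\in\Z\quad\text{and}\quad g(i)=i+O(\ell)\qquad\text{for }1\le i\le m-L/4 .
\end{equation}

\emph{Step 3: the gap above $q$.}
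Suppose $T$ contains an integer in $(q,q+L]$, and let $r$ be the least one. Then
$r\ge q+2$, and neither $q+1$ nor $r-1$ is in $T$. For an integer $t\in[2L,3L]$,
the numbers
\[
t,\qquad t+1,\qquad q-t,\qquad r-t-1
\]
are distinct elements of $I$. At most $4\ell$ values of $t$ place one of them on
a vertex of $X$. So we may choose $t$ such that they label base vertices
$i_1,i_2,j_1,j_2$, respectively. Then $i_1j_1$ and $i_2j_2$ are edges, while
$i_2j_1$ and $i_1j_2$ are not. The edges give $i_1+i_2+j_1+j_2\le2m$, and the
non-edges give the opposite strict inequality. This proves (c).

\emph{Step 4: exact labels.}
For $L/3\le i\le15L/2$, the vertex $m-i$ is adjacent to $i$ but not to $i+1$.
By~\eqref{eq:approx}, both corresponding sums of labels are integers of size
$m+O(\ell)$. So (c) gives
\[
g(i)+g(m-i)\le q<g(i+1)+g(m-i).
\]
Hence $g$ is strictly increasing on this range. Let $L/2\le i<7L$. An integer
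strictly between $g(i)$ and $g(i+1)$ would lie in $I$. By Step~2 it would label a
base vertex $i+O(\ell)$, contrary to monotonicity. Thus $g(i+1)=g(i)+1$, which
proves (a).

\emph{Step 5: the remaining claims.}
Let $j$ be the vertex of $[m-L]$ with the largest label. By~\eqref{eq:approx},
$g(j)=m-L+O(\ell)$, so $j\ne L$. Since $j$ is adjacent to $L$, the number
$g(j)+L+c=m+O(\ell)$ is a label, and by (c) it is at most $q$. So $T$ contains
$m-L$ integers up to $g(j)$, followed by $L+c$ further integers in $I$. This is
(d).

If $f$ is positive and $c=0$, then (d) gives $q\ge m$. By (a)
and~\eqref{eq:approx}, the vertices $1,\dots,L-1$ have positive integer labels
below $g(L)=L$. Hence $[L]\subseteq T$ and $p=1$. This is (e).

For (f), note that $\beta=g(\beta-c)$. The vertex labelled $s$ is therefore equal
or adjacent to $\beta-c$. If it lies in $X$, it has that tag. Otherwise it is a
base vertex $i\le m-\beta+c$, and~\eqref{eq:approx} applies.
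\end{proof}

\begin{corollary}\label{cor:tag}
Suppose $x\in X$ has tags $a,b\in[L/2,7L]$ with $b-a\in[L,6L]$. Then
$g(x)+b+c\in T$, and $g(x)+a+c$ is the label of a vertex of $X$ with tag
$b-a-c$.
\end{corollary}

\begin{proof}
Both numbers are labels, by (a). Apply (f) with $s=g(x)+a+c$ and $\beta=b-a$. Its
second alternative would make $g(x)$ an integer of absolute value at most $m-L$,
contrary to (b).
\end{proof}

\subsection{Sum Graphs in Which Every Label Is Large}

Let $k\ge2$, $\ell=6k$, $L=C\ell$, and $16L\le m\le17L$. For $1\le i\le k$, put
$\varepsilon_i=2^{i-k-1}$, and define the $i^{\text{th}}$ \emph{cluster} to be
the five numbers in Table~\ref{tbl:cluster}. Let $X$ be the union of the
clusters, and let $S=[m]\cup X$. The graph $\Gamma=G(S)$ is a sum graph, because
$S$ consists of positive rationals. We name its vertices by the elements of $S$.

Different clusters have different fractional parts. So the tags of $x\in X$ are
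the differences between $x$ and the larger elements of its cluster, and $\Gamma$
is a frame.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|}
\hline
\emph{Element} & \emph{Tags}\\ \hline\hline
$u_i=1+\varepsilon_i$ & $L+i,\ \ 4L+2i-1,\ \ 4L+2i,\ \ 6L+4i$\\ \hline
$v_i=u_i+L+i$ & $3L+i-1,\ \ 3L+i,\ \ 5L+3i$\\ \hline
$w_i=u_i+4L+2i-1$ & $1,\ \ 2L+2i+1$\\ \hline
$y_i=u_i+4L+2i$ & $2L+2i$\\ \hline
$z_i=u_i+6L+4i$ & none\\ \hline
\end{tabular}
\caption{{\bf The $i^{\text{th}}$ cluster.} The last tag of each of
$v_i,w_i,y_i$ belongs to no other vertex of $X$.}
\label{tbl:cluster}
\end{table}

For $i<k$ we have $u_{i+1}=2u_i-1$, and therefore
\[
u_i+v_i=v_{i+1},\qquad u_i+y_i=w_{i+1},\qquad u_i+w_i=w_{i+1}-1\notin S .
\]
For $i=k$, the sums $u_k+v_k$ and $u_k+y_k$ lie in $[m]$. Thus $u_i$ is adjacent
to $v_i$ and $y_i$ for every $i$, and is not adjacent to $w_i$ when $i<k$.

\begin{theorem}\label{thm:lower}
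In every labelling of $\Gamma$, every label has absolute value at least
$2^k/(2m)$. Consequently, there is a $\gamma>0$ such that for all large $n$, some
sum graph on $n$ vertices admits no labelling containing a label of absolute
value less than $2^{\gamma n}$.
\end{theorem}

\begin{proof}
Let $f$ be a labelling, and take $d,c,g,T$ from Lemma~\ref{lem:frame}.

First we show that each cluster keeps its shape. Let $x\in\{v_i,w_i,y_i\}$, and
apply Corollary~\ref{cor:tag} to the tags $x-u_i$ and $z_i-u_i$ of $u_i$. It shows
that $g(u_i)+(x-u_i)+c$ labels a vertex of $X$ with tag $z_i-x-c$.

Taking $x=v_i$, we see that $5L+3i-c$ is a tag for every $i$. The only tags
within $L/2$ of $5L$ are $5L+3,\dots,5L+3k$. So $i=1$ gives $c\le0$, and $i=k$
gives $c\ge0$. Hence $c=0$. The tag $z_i-x$ belongs to $x$ alone, so
\begin{equation}\label{eq:shape}
g(x)=g(u_i)+(x-u_i)\ \text{ for }x\in\{v_i,w_i,y_i\},\qquad
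g(u_i)+(z_i-u_i)\in T .
\end{equation}

Next we link consecutive clusters. Put $s=g(u_i)+g(v_i)$ and $\beta=3L+i$. Both
$s$ and $s+\beta=g(u_i)+g(y_i)$ are labels. The tag $\beta$ belongs only to $v_i$
and, if $i<k$, to $v_{i+1}$. Also $s\ne g(v_i)$, since $g(u_i)\ne0$. By
Lemma~\ref{lem:frame}(f), either $s=g(v_{i+1})$, or $s$ is an integer with
$-O(\ell)\le s\le m-\beta+O(\ell)$.

Suppose $i<k$ and the second alternative holds. By Lemma~\ref{lem:frame}(c), the
label $s+\beta$ lies in $I$ and exceeds $p$. Then $s+\beta-1=g(u_i)+g(w_i)$ is a
label, although $u_i$ and $w_i$ are not adjacent. So $s=g(v_{i+1})$,
and~\eqref{eq:shape} gives
\[
g(u_{i+1})-1=2\bigl(g(u_i)-1\bigr)\qquad(1\le i<k).
\]

For $i=k$ only the second alternative is available. Since $s=2g(u_k)+L+k$, the
number $2g(u_k)$ is an integer of absolute value at most $m-2$. By
Lemma~\ref{lem:frame}(b), $g(u_k)$ is not an integer. So there is an odd integer
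$\nu$ with $|\nu|\le m$ such that
\[
g(u_i)=1+\nu\varepsilon_i\qquad(1\le i\le k).
\]
As $f(u_1)=d(1+\nu2^{-k})$ is an integer, $2^k$ divides $d$.

It remains to bound the elements of $T$ away from zero. By~\eqref{eq:shape}, the
$i^{\text{th}}$ cluster yields five labels $a+\nu\varepsilon_i$ with integers
$a\ge1$. Their denominator is exactly $2^{k+1-i}$, so these are $5k$ distinct
non-integers in total. By Lemma~\ref{lem:frame}(d), $T$ also contains $m$
non-zero integers. This accounts for all labels. If $|\nu|\varepsilon_i\le\frac12$,
then $a+\nu\varepsilon_i\ge\frac12$. Otherwise $\varepsilon_i>1/(2m)$, and
$a+\nu\varepsilon_i$ is a non-zero multiple of $\varepsilon_i$. Thus every element
of $T$ has absolute value at least $1/(2m)$, which proves the first claim.

The order $m+5k$ of $\Gamma$ can be any integer between $(96C+5)k$ and
$(102C+5)k$. These ranges cover all large integers, and the second claim
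follows.
\end{proof}

Together with Section~\ref{sec:upper}, this determines three orders of growth.

\begin{corollary}
Over graphs with at most $n$ vertices, the worst-case value of each of the
following is $2^{\Theta(n)}$: the largest label needed by a sum graph, the radius
of an integral sum graph, and the spum.
\end{corollary}

\begin{proof}
Only the lower bound for the spum needs an argument. Delete the isolated
vertices of $\Gamma$ to get a graph $G$. A positive labelling of $G$ with
$\sigma(G)$ added vertices extends to a labelling of $\Gamma$ by appending large
labels. So all its labels are at least $2^{\gamma n}$. For any edge $uv$, the
labels $f(u)+f(v)$ and $f(u)$ differ by $f(v)\ge2^{\gamma n}$.
\end{proof}

\begin{remark}
If up to $k$ isolated vertices are added to $\Gamma$, it remains a frame, and the
proof that $2^k\mid d$ is unchanged. So some label must still be exponential when
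a small linear number of spare vertices is available.
\end{remark}

\subsection{The Sum Number of a Disjoint Union}

We now use a single cluster. For a positive multiple $L$ of $15$, put $m=16L$ and
\[
x=5L+\tfrac32,\quad y=6L+\tfrac32,\quad y'=6L+\tfrac52,\quad z=10L-\tfrac32,
\qquad S_L=[m]\cup\{x,y,y',z\}.
\]
The tags of $x$ are $L$, $L+1$, and $5L-3$. The tags of $y$ are $1$ and $4L-3$.
The only tag of $y'$ is $4L-4$, and $z$ has none. Any two of these four vertices
are adjacent, except for $y'$ and $z$, because $y+z=m$. Deleting the isolated
vertex $m$ from $G(S_L)$ leaves a connected graph $G_L$ with $m+3$ vertices, and
$\sigma(G_L)=1$.

\begin{lemma}\label{lem:rigid}
Let $L\ge C\ell$, and let $f$ be a positive labelling of the disjoint union of
$G_L$ and a graph with at most $\ell-4$ vertices. There is a $d>0$ such that the
labels of $G_L$ form the set $d(S_L\setminus\{m\})$, and $dm$ is a label.
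\end{lemma}

\begin{proof}
The vertex with the largest label is isolated. Naming it $m$ makes the graph a
frame, so Lemma~\ref{lem:frame} applies. Use Corollary~\ref{cor:tag} at $x$, with
$b=5L-3$ and $a=L,L+1$. Both $4L-3-c$ and $4L-4-c$ must be tags. Hence $c=0$, and
\[
g(y)=g(x)+L,\qquad g(y')=g(x)+L+1,\qquad\zeta:=g(x)+5L-3\in T .
\]

Since $y$ is adjacent to $x$ and $y'$, Lemma~\ref{lem:frame}(f) applies to
$s=g(x)+g(y)$ with $\beta=L+1$. Since $z$ is adjacent to $x$ and $y$, it applies
to $s'=g(x)+g(z)$ with $\beta=L$. These two tags belong only to $x$, and
$s,s'\ne g(x)$. So $s$ and $s'$ are integers of size at most $m-L+O(\ell)$. With
Lemma~\ref{lem:frame}(b), it follows that $g(x)$ is half-odd and less than $m/2$.
Therefore $g(y)$, $g(y')$, $g(z)$, and $\zeta$ are half-odd and less than $m$.

By Lemma~\ref{lem:frame}(e), $[q]\subseteq T$ and $q\ge m$. The labels
$1,\dots,q-1$ lie in one component, which is $G_L$ because $g(L)=L$. Four of the
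$m+3$ vertices of $G_L$ have non-integer labels. Hence $q=m$, and the base
vertices of $G_L$ carry the labels $[m-1]$.

The vertex $z$ is adjacent to $y$ but not to $y'$. So the integer
$g(z)+g(y)=s'+L$ is a label and its successor is not.
Lemma~\ref{lem:frame}(c) gives $g(z)+g(y)=m$. If $g(z)<\zeta$, then the base
vertex labelled $\zeta-g(z)$ is a tag of $z$. If $g(z)>\zeta$, then $x$ has four
tags. Both are impossible, so $g(z)=\zeta$. Solving the two equations gives
$g(x)=5L+\frac32$, and the lemma follows.
\end{proof}

\begin{theorem}\label{thm:union}
There are connected graphs $G$ and $H$ with $\sigma(G)=\sigma(H)=1$ and
$\sigma(G\cup H)=2$.
\end{theorem}

\begin{proof}
Let $L'$ be a sufficiently large multiple of $15$, and put $m'=16L'$. Let
$L\ge C(m'+8)$ be a multiple of $(2m')!$, and put $m=16L$. Take $G=G_L$ and
$H=G_{L'}$. The set $S_L\cup\mu S_{L'}$, for large $\mu$, shows that
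$\sigma(G\cup H)\le2$.

Suppose one isolated vertex suffices. By Lemma~\ref{lem:rigid}, after rescaling,
the label set $T$ contains $S_L$, and $G$ carries the labels $S_L\setminus\{m\}$.
Let $U$ be the set of the other $m'+4$ labels. No edge leaves $G$, so
\begin{equation}\label{eq:nodiff}
\text{no difference of two elements of $U$ lies in $[m-1]$.}
\end{equation}

To apply Lemma~\ref{lem:rigid} to $H$, we must limit its use of the labels of
$G$. Let $W$ be the set of labels of $G$ that lie in $U\rs U$. We claim that
$|W|=O(1)$, independently of $L$ and $L'$.

Call an edge of $H$ \emph{external} if the sum of its labels lies in $[m-1]$.
By~\eqref{eq:nodiff}, the external edges form a matching. Let $h=m'/2$, and let
$A=\alpha+\lambda A_0$, with step $\lambda$, be the set of labels on the clique
$[h]$ of $H$. Each element of $A\rs A$ lies in $U$, is one of the four half-odd
labels of $G$, or comes from an external edge. Hence
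$|A\rs A|\le2.5h+8$. By Corollary~\ref{cor:lev}, $A$ has $e\le h/2+11$ holes.

For an integer $1\le t\le h/3$, the sets $A_0$ and $A_0+t$ lie among $h+e+t<2h$
consecutive integers, so they meet. Thus $\lambda t$ is a difference of elements
of $U$. By~\eqref{eq:nodiff}, no two elements of $[m-1]$ differ by $\lambda t$.
It follows that
\begin{equation}\label{eq:few}
\text{a progression of difference $\lambda$ with $O(h)$ terms has $O(1)$ terms
in $[m-1]$.}
\end{equation}
The set $A\rs A$ lies in such a progression, so in fact $|A\rs A|\le2h+O(1)$.
Corollary~\ref{cor:lev} now gives a progression $P\subseteq A\rs A$ of difference
$\lambda$ with $2h-O(1)$ terms. By~\eqref{eq:few}, all but $O(1)$ of them lie in
$U$. As $|U|=2h+4$, we get $|U\setminus P|=O(1)$.

External edges with both labels in $P$ have only $O(1)$ different sums,
by~\eqref{eq:few} applied to $P+P$. There are only $O(1)$ other external edges,
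because they form a matching. This proves the claim.

The graph $G(U\cup W)$ is therefore the disjoint union of $H$ and a graph with
$O(1)$ vertices. Since $L'$ is large, Lemma~\ref{lem:rigid} gives a $\mu>0$ such
that $H$ carries the labels $\mu(S_{L'}\setminus\{m'\})$ and $\mu m'\in T$. Now
$T$ contains $S_L$ and $\mu S_{L'}$, but has only $|S_L|+|S_{L'}|-1$ elements. So
these two sets meet. Since $G$ and $H$ share no label, there are two cases.

\emph{Case 1: $\mu m'=s\in S_L$.}
There is an $r\in\{2,3,5\}$ with $s/r\in\frac12\Z$. Take $r=2$ if $s$ is an
integer, $r=3$ if $s\in\{x,y,z\}$, and $r=5$ if $s=y'$. Since $r\mid m'$, the
number $s/r=\mu(m'/r)$ is a label of $H$, and it is at most $m/2$. If it is an
integer, it is also a label of $G$. If it is half-odd, then $s/r+x\in[m]$, which
gives an edge between $H$ and $G$. Both are impossible.

\emph{Case 2: $m=\mu s'$ with $s'\in S_{L'}\setminus\{m'\}$.}
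By the choice of $L$, the number $\mu=m/s'$ is an integer. If $s'>1$, then
$\mu\in[m-1]$ is a label of both graphs. If $s'=1$, then the labels $m(5L'+1)$
and $m(5L'+\frac32)$ of $H$ differ by $m/2$, contrary to~\eqref{eq:nodiff}.
\end{proof}

\section{Conclusions and Future Work}\label{sec:concl}

We have shown that the labels of $n$-vertex sum graphs need $\Theta(n)$ bits each
in the worst case, that minimal labellings need not exist, and that taking a
disjoint union need not save an isolated vertex. Two quantitative questions
remain.

\subsection{The Base of the Exponential}

We have not determined the exact growth rate. Our constant $\gamma$ is small,
because the interval in a frame is much longer than the rest of the graph, and we
have not tried to optimize it. An upper bound with a base below $\varphi$ would
have to replace the equations of a given labelling by different ones.

\subsection{Other Sparse Systems}

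Theorem~\ref{thm:sparse} is sharp when $t-2$ is a perfect square. We do not know
the best base for other values of $t$. The case $t=4$ is of particular interest,
since a smaller base in Lemma~\ref{lem:line} would improve
Theorem~\ref{thm:spum}.

\begin{thebibliography}{MMM26}

\bibitem[FFP12]{FFP12}
P.~J. Freitas, S.~Friedland, and G.~Porta.
Upper bounds on the magnitude of solutions of certain linear systems with integer
coefficients. \emph{Electron. J. Linear Algebra}, 24, 2012. arXiv:1108.4078.

\bibitem[FG23]{FG23}
H.~Fernau and K.~Gajjar. The space complexity of sum labelling.
\emph{Theory Comput. Syst.}, 67, 2023. arXiv:2107.12973.

\bibitem[Fuk06]{Fuk06}
L.~Fukshansky. Siegel's lemma with additional conditions.
\emph{J. Number Theory}, 120:13--25, 2006.

\bibitem[Gon50]{Gon50}
J.~V. Gon\c{c}alves. L'in\'egalit\'e de W.~Specht.
\emph{Univ. Lisboa Rev. Fac. Ci. A}, 1:167--171, 1950.

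\bibitem[Har90]{Har90}
F.~Harary. Sum graphs and difference graphs.
\emph{Congr. Numer.}, 72:101--108, 1990.

\bibitem[Har94]{Har94}
F.~Harary. Sum graphs over all the integers.
\emph{Discrete Math.}, 124:99--105, 1994.

\bibitem[KKN17]{KKN17}
M.~Kone\v{c}n\'y, S.~Ku\v{c}era, J.~Novotn\'a, J.~Pek\'arek, \v{S}.~\v{S}imsa,
and M.~T\"opfer. Minimal sum labeling of graphs. arXiv:1708.00552, 2017.

\bibitem[KL00]{KL00}
S.~V. Konyagin and V.~F. Lev. Combinatorics and linear algebra of Freiman's
isomorphism. \emph{Mathematika}, 47:39--51, 2000.

\bibitem[KMN01]{KMN01}
J.~Kratochv\'{\i}l, M.~Miller, and H.~M. Nguyen. Sum graph labels: an upper bound
and related problems. In \emph{Proc. 12th Australasian Workshop on Combinatorial
Algorithms}, 2001.

\bibitem[Lev00]{Lev00}
V.~F. Lev. Restricted set addition in groups, I: the classical setting.
\emph{J. London Math. Soc.}, 62:27--40, 2000.

\bibitem[Li22]{Li22}
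R.~Li. The spum and sum-diameter of graphs: labelings of sum graphs.
arXiv:2107.09025.

\bibitem[MMM26]{MMM26}
N.~S. Mande, J.~Morris, and A.~Mukherjee. A generalization of Siegel's lemma with
an application to point placement. arXiv:2612.31045, 2026.

\bibitem[MP02]{MP02}
L.~S. Melnikov and A.~V. Pyatkin. Regular integral sum graphs.
\emph{Discrete Math.}, 252:237--245, 2002.

\bibitem[MR23]{MR23}
A.~Machiavelo and R.~Reis. On sum graphs over some magmas.
arXiv:2311.17751, 2023.

\bibitem[MRS98]{MRS98}
M.~Miller, J.~Ryan, and W.~F. Smyth. The sum number of the cocktail party graph.
\emph{Bull. Inst. Combin. Appl.}, 22:79--90, 1998.

\bibitem[MRS03]{MRS03}
M.~Miller, J.~Ryan, and W.~F. Smyth. The sum number of a disjoint union of
graphs. Manuscript, 2003.

\bibitem[SB05]{SB05}
S.~A. Seshia and R.~E. Bryant. Deciding quantifier-free Presburger formulas using
parameterized solution bounds. \emph{Log. Methods Comput. Sci.}, 1(2:6), 2005.

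\end{thebibliography}
\end{document}
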